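\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\Fb}{\overline{\mathbf F}_p}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\renewcommand{\o}{\otimes}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
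\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\title{Hopf $2$-cocycles on algebraic groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification.} Primary 16T05;
Secondary 14L15, 16S38, 18M05.}

\begin{document}

\begin{abstract}
We classify the Hopf $2$-cocycles on every affine group scheme of finite type
over $\Fb$: they all come from finite subgroup schemes. Over any algebraically
closed field of characteristic $p$, we show that one further twist by a
bicharacter produces all of them.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines the Hopf $2$-cocycles on an affine algebraic group $G$
in positive characteristic.

Such a cocycle deforms the product of $\OO(G)$ without disturbing the action
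of $G$ by translations. We call the deformed algebra a \emph{torsor}
(Definition~\ref{torsordef}); giving a torsor is the same as giving a fiber
functor on $\Rep G$ that preserves dimensions. Applying the cocycle on both
sides yields a Hopf algebra, a quantum group with the same tensor category of
representations as $G$. Every torsor is induced from a subgroup scheme that
cannot be shrunk further, its \emph{support} (Definition~\ref{suppdef}).

There are two evident sources of torsors. A finite subgroup scheme $K\subset
G$ may have a torsor $\B$ which is a full matrix algebra, and then $\B$ can be
induced to $G$. Secondly, a torsor graded by a lattice can have its product
multiplied by a bicharacter; we call the result a \emph{multitwist}
(Definition~\ref{twistdef}). These two sources suffice.

\begin{theo}
\label{maintheo}
Let $G$ be an affine group scheme of finite type over an algebraically closed
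field $k$ of characteristic $p>0$.
\begin{enumerate}
\item The map $(K,\B)\mapsto\Ind_K^G\B$ is a bijection from the conjugacy
classes of pairs, consisting of a finite subgroup scheme $K\subset G$ and a
$K$-torsor $\B$ which is a full matrix algebra, to the isomorphism classes of
$G$-torsors with finite support.
\item If $k=\Fb$, every $G$-torsor has finite support, so that \textup{(a)}
classifies all of them.
\item For any $k$, if $G'$ is the support of a $G$-torsor, then
$(G'_\red)^0$ is a torus, and the torsor is induced from a multitwist of a
$G'$-torsor with finite support.
\item If the maximal tori of $G$ have dimension at most $1$, for instance if
$G$ is unipotent, then the conclusion of \textup{(b)} holds for any $k$.
\end{enumerate}
\end{theo}

Conversely, the construction in (c) always produces torsors. So (c) is a
complete list, but we do not determine its repetitions. Fiber functors that
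change dimensions are not considered.

The classification problem goes back to Movshev \cite{Mov}, who solved it for
finite groups, and to Etingof and Gelaki \cite{EG}, who took it up for complex
algebraic groups and solved it for the unipotent ones. More recently, Gelaki
has treated finite extensions of tori \cite{Ge2} and connected solvable
complex groups \cite{Ge3}. In characteristic $p$, the closest earlier result
is Gelaki's classification for finite group schemes \cite{Ge1}; that paper
records the case of infinite group schemes as open. Part (a) is essentially
known from there, and the matrix algebras $\B$ correspond to its nondegenerate
twists. The new statements are (b), (c) and (d). They have no analogue in
characteristic zero, where the Weyl algebra is a torsor whose support is the
whole group $\mathbf G_a^2$.

One step of the proof, the backward twist, is borrowed from Ohn's work on quantum $\SL(3)$'s
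\cite{Oh1,Oh2}. He encodes a quantum group in finitely many linear maps, its
basic datum. To handle the last case of his classification, he attaches
commuting automorphisms to a multigraded algebra, separates off their part of
finite order, and twists backwards, in the sense of Zhang \cite{Zh}, to an
algebra that is already understood. We use the finiteness of a similar datum to
specialize a torsor to $\Fb$, where a pigeonhole argument on Frobenius twists
applies. We then twist backwards as he does, except that we keep the part of
finite order and remove the rest. The specialization step gives a second
result, valid in every characteristic.

\begin{theo}
\label{noeththeo}
Let $G$ be an affine group scheme of finite type over any algebraically closed
field. Every $G$-torsor, and the Hopf algebra attached to it, is left and
right noetherian.
\end{theo}

Section~\ref{recollsec} collects what we need on torsors and supports.
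Parts (a) and (b) of Theorem~\ref{maintheo} are proved in
Sections~\ref{finitesec} and~\ref{Fpsec}. Section~\ref{datumsec} specializes
the basic datum, and Section~\ref{proofBsec} deduces Theorem~\ref{noeththeo}.
The backward twist is carried out in Section~\ref{twistsec}, and
Section~\ref{proofAsec} completes the proof of Theorem~\ref{maintheo}. A
finiteness property of noetherian algebras, used in that last section, is
proved in the Appendix.

{\bf Conventions.}
The field $k$ is algebraically closed. Its characteristic is $p>0$, except in
Sections~\ref{datumsec} and~\ref{proofBsec}, where it is arbitrary. Groups are
affine group schemes of finite type, and $\Rep G$ is the category of
finite-dimensional $G$-modules. We write $G^0$ for the identity component,
$\pi_0=G/G^0$, and $G_{(m)}$ for the $m$-th Frobenius kernel. For large $m$,
the group $G/G_{(m)}$ is smooth and $G_\red\to G/G_{(m)}$ is an isogeny. The
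character group of a torus $S$ is $X(S)$.

\section{Recollections on torsors}
\label{recollsec}

\begin{df}
\label{torsordef}
A \emph{$G$-torsor} is an algebra $\A$, with a rational action of $G$ by
automorphisms, such that
\begin{enumerate}
\item the map $\can:\A\o\A\to\A\o\OO(G)$, $x\o y\mapsto(g\mapsto x\,g(y))$, is
bijective,
\item $\A\simeq\OO(G)$ as a $G$-module.
\end{enumerate}
\end{df}

The following facts are standard and hold in any characteristic (see
\cite{Ul,Bi,EG}). The functor $F(W):=(W\o\A)^G$ is a fiber functor on $\Rep
G$, with tensor structure given by the product of $\A$, and the multiplication
map
\begin{equation}
\label{free}
F(W)\o\A\to W\o\A
\end{equation}
is bijective. This identifies isomorphism classes of torsors with isomorphism
classes of dimension-preserving fiber functors, and also with gauge classes of
Hopf $2$-cocycles $J$. The algebra $\A$ is $\OO(G)$ twisted by $J$ on one
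side. Twisting on both sides gives a cotriangular Hopf algebra $H$, and $F$
identifies $\Rep G$ with the finite-dimensional $H$-comodules.

A torsor has no nonzero proper $G$-stable ideal. If $N\subset G$ is normal,
then $\A^N$ is a $G/N$-torsor. If $\A'$ is a torsor over a closed subgroup
$G'$, then $\Ind_{G'}^G\A':=(\OO(G)\o\A')^{G'}$ is a $G$-torsor, whose fiber
functor is that of $\A'$ composed with restriction.

Fix a closed embedding $G\subset\SL(V)$, with $\dim V=n$. Every $G$-module is
then a subquotient of a sum of tensor powers of $V$. Choose bases $(v_l)$ of
$V$ and $(\eta_j)$ of $F(V)$, and write $\eta_j=\sum_lv_l\o a_{lj}$. The
entries of the matrix $a=(a_{lj})$ generate $\A$, and $a$ is invertible by
\eqref{free}. The flip of $W\o V$ induces a map
\[
F(W)\o F(V)\to F(V)\o F(W),\qquad
\xi\o\eta_j\mapsto\sum_i\eta_i\o t_{ij}(\xi),
\]
which we call $R$ when $W=V$. Computing in $V\o W\o\A$, we find that $t_{ij}$
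is the restriction to $F(W)$ of $1\o\tau_{ij}$, where
\begin{equation}
\label{tau}
\tau_{ij}(x):=\sum_l(a^{-1})_{il}\,x\,a_{lj}\qquad(x\in\A).
\end{equation}
The cotriangular structure makes each $F(W)$ an $H$-module. The matrix
coefficients of $F(V)$ generate $H$, and they act by the operators $t_{ij}$.

Let $\D$ be the category of $H$-modules that are subquotients of some $F(W)$.
It is the category of comodules over the minimal cotriangular quotient of $H$
(cf.\ \cite{EG}). Thus $\Rep G\to\D$ is a symmetric tensor functor, and every
object of $\D$ is a subquotient of one in its image. Any functor with these
two properties is equivalent to the restriction $\Rep G\to\Rep G'$ to a closed
subgroup scheme $G'$, unique up to conjugacy. This is due to Bezrukavnikov
\cite{Be}; see \cite{Ge1} for group schemes in arbitrary characteristic.

\begin{df}
\label{suppdef}
The group $G'$ is the \emph{support} of $\A$. We call $\A$ \emph{minimal} if
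$G'=G$, that is, if $F:\Rep G\to\D$ is an equivalence.
\end{df}

The forgetful functor $F'$ on $\D=\Rep G'$ again preserves dimensions. Indeed,
for $W\in\Rep G'$, the composition factors of $W^{\o r}$ have dimension
bounded by a polynomial in $r$, because their matrix coefficients are
polynomials of degree $r$ in those of $W$. Since $(\dim F'(W))^r$ is at least
the length of $W^{\o r}$, we get $\dim F'(W)\ge\dim W$. Equality holds for
restrictions of $G$-modules, hence for their subquotients. So every torsor is
induced from a minimal torsor over its support. Induction does not change
$\D$, and therefore does not change the support.

\begin{lem}
\label{center}
The center of a minimal torsor is $k$.
\end{lem}

\begin{proof}
The center is a $G$-submodule. Let $W^*$ be a finite-dimensional submodule of
it, and $\xi\in F(W)$ the corresponding element. By \eqref{tau},
$t_{ij}\xi=\delta_{ij}\xi$, so $\xi$ defines a map of $H$-modules $F(k)\to
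F(W)$. By minimality $\xi\in W^G\o1$, and so $W^*\subset k$.
\end{proof}

\section{Torsors with finite support}
\label{finitesec}

\begin{prop}
\label{fdmod}
Let $\A$ be a $G$-torsor with a nonzero finite-dimensional module.
\begin{enumerate}
\item The support of $\A$ has only finitely many simple modules.
\item If $G$ is finite and $\A$ is minimal, then $\A$ is a full matrix
algebra.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be a finite-dimensional simple module, so that $\A$ maps onto
$E:=\End P$. The operators \eqref{tau} preserve every two-sided ideal, so they
act on $E$. Under the identification $\A\simeq(\OO(G)\o\A)^G$ given by the
counit, $\A$ is a union of modules of the form $F(W)$. Hence $E$ is an object
of $\D$.

For $W\in\Rep G$, consider the map of $H$-modules $F(W)\to W\o E$, where $W$
only serves as a multiplicity space. By \eqref{free}, the associated map
$F(W)\o P\to W\o P$ is bijective. Its injectivity shows that $F(W)$ embeds in
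a sum of copies of $E$. So every simple object of $\D$ is a composition factor
of $E$, which proves (a).

Its surjectivity shows that $W^*\to\Hom_H(F(W),E)$ is injective. In the
situation of (b), take for $W$ the group algebra $\OO(G)^*$, which is a free
module of rank one. Since $F:\Rep G\to\D$ is an equivalence preserving
dimensions, we obtain
\[
\dim E=\dim\Hom_H(F(W),E)\ge\dim W=\dim\A.
\]
Hence $\A\to E$ is bijective.
\end{proof}

Proposition~\ref{fdmod}(b) shows that the map in Theorem~\ref{maintheo}(a) is
onto. To see that it is injective, note that $\Ind_K^G\B$ is an Azumaya
algebra with center $\OO(G/K)$, whose fiber at the base point is $\B$. An
isomorphism $\Ind_K^G\B\simeq\Ind_{K'}^G\B'$ thus gives an equivariant
isomorphism $G/K\simeq G/K'$. After conjugating $(K',\B')$ by an element of
$G(k)$, we may assume that base points correspond. Then $K=K'$, and the fibers
$\B$ and $\B'$ are isomorphic $K$-algebras. This proves
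Theorem~\ref{maintheo}(a).

\section{Classification over $\Fb$}
\label{Fpsec}

Let $k=\Fb$, and let $\A$ be a $G$-torsor with support $G'$. The entries of
$R$ lie in a finite field $\F_q$.

For $m\ge0$, put $N=p^m$, and consider the map from the invariants to the
coinvariants of the symmetric group,
\[
(V^{\o N})^{S_N}\to V^{\o N}\to S^NV.
\]
The sum of the orbit of a monomial is sent to that monomial times a
multinomial coefficient. This coefficient is divisible by $p$ unless the
monomial is some $v_l^N$. So the image is the Frobenius twist $V^{(m)}$, the
$n$-dimensional module on which $g=(g_{ij})$ acts by $g^{(m)}:=(g_{ij}^{p^m})$.

Since $F$ is exact, $F(V^{(m)})$ is the image of the invariants of $F(V)^{\o
N}$ in its coinvariants, where $S_N$ now acts through $R$. This action, like
the operators $t_{ij}$ on $F(V)^{\o N}$, is given by polynomials in the
entries of $R$ with integer coefficients. Hence $F(V^{(m)})$ has a basis in
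which all the $t_{ij}$ are $n\times n$ matrices over $\F_q$.

There are only finitely many tuples of such matrices. So $F(V^{(m)})\simeq
F(V^{(m')})$ as $H$-modules, for some $m<m'$. In other words, $V^{(m)}$ and
$V^{(m')}$ are isomorphic $G'$-modules: there is $u\in\GL_n(k)$ such that
$h=g^{(m)}$ satisfies
\[
h^{(m'-m)}-uhu^{-1}=0\qquad\text{for all }g\in G'(k).
\]
The left side has invertible differential with respect to $h$, so this system
has finitely many solutions. Therefore $G'(k)$ is finite, and $G'$ is a finite
group scheme. This proves Theorem~\ref{maintheo}(b).

\section{The basic datum and its specialization}
\label{datumsec}

Now let $k$ have any characteristic. Composing with restriction, we regard $F$
as a fiber functor on $\Rep\SL(V)$. Write $\Lambda^i$ for the exterior powers
of $V$, with $\Lambda^n=k$.

\begin{df}
The \emph{basic datum} of $F$ consists of the spaces $F(\Lambda^i)$, for
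$0<i<n$, and of the maps
\[
F(\Lambda^i)\o F(\Lambda^j)\to F(\Lambda^{i+j}),\qquad
F(\Lambda^{i+j})\to F(\Lambda^i)\o F(\Lambda^j)\qquad(i+j\le n)
\]
induced by the product and coproduct of the exterior algebra.
\end{df}

For $n=3$, these are the maps $A,a,C,c,D,d$ of \cite{Oh2}. Choose bases of the
$F(\Lambda^i)$, and let $k_0\subset k$ be the subring generated by the
entries of these maps. It is finitely generated, so there is a homomorphism
$k_0\to\Fb$ for some prime $p$. We denote it by a bar.

We use three facts on $\SL_n$. Let $\T$ be the category whose objects are the
tensor products of the $\Lambda^i$, with all equivariant maps between them.
\begin{enumerate}
\item[(T1)] The category $\T$ is defined over $\Z$, and its morphism spaces
commute with base change. Over $\Z$, its morphisms are generated, under sums,
composition and tensor products, by the products and coproducts above
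\cite{Do,El}.
\item[(T2)] Over $\Fb$, the summands of direct sums of objects of $\T$ are the
tilting modules \cite{Do}. The inclusion of tilting modules induces an
equivalence of their bounded homotopy category with $D^b(\Rep\SL_n)$, because
they generate it and have no higher extensions \cite[Chapter~II.E]{Ja}.
\item[(T3)] For each $W\in\Rep\SL_n$ over $\Fb$, there is a Steinberg module
$\mathrm{St}$ such that $\mathrm{St}\o W$ is tilting.
\end{enumerate}
For (T3), take $\mathrm{St}$ of highest weight $(p^r-1)\rho$, with $r$ so
large that $(p^r-1)\rho\pm\mu$ is dominant for all weights $\mu$ of $W$. By
the tensor identity and Kempf's vanishing theorem, $\mathrm{St}\o W$ and its
dual then have good filtrations.

\begin{prop}
\label{special}
The entries of $R$ lie in $k_0$, and $\bar R$ is the matrix attached to a
dimension-preserving fiber functor $\bar F$ on $\Rep\SL_n$ over $\Fb$.
\end{prop}

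\begin{proof}
By (T1), $F$ sends every morphism of $\T$ defined over $\Z$, and in particular
the flip of $V\o V$, to a matrix over $k_0$. Applying the bar and extending
scalars, we get a monoidal functor from $\T$ over $\Fb$ to vector spaces. By
(T2), it extends to a monoidal triangulated functor $\bar F$ from
$D^b(\Rep\SL_n)$ to bounded complexes of vector spaces up to homotopy.

The Grothendieck ring of $\SL_n$ is generated by the $\Lambda^i$, so $\bar
F(W)$ has Euler characteristic $\dim W$ for every module $W$. In particular
$\bar F(\mathrm{St})\ne0$. By (T3), the cohomology of $\bar
F(\mathrm{St})\o\bar F(W)$ is concentrated in degree $0$ for a suitable
$\mathrm{St}$. The same is therefore true of $\bar F(W)$. Hence $\bar F$
restricts to an exact monoidal functor on $\Rep\SL_n$ that preserves
dimensions.
\end{proof}

Extending functors from tilting modules in this way is familiar from the
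theory of abelian envelopes \cite{BEO}.

\section{Proof of Theorem~\ref{noeththeo}}
\label{proofBsec}

Let $R'$ be either $R$ or the flip. Let $A(R',R)$ be the graded algebra
generated by the entries of an $n\times n$ matrix $x$, with the relations
$R'x_1x_2=x_1x_2R$. Then $H$ is a quotient of $A(R,R)$, and $\A$ is a quotient
of $A(\mathrm{flip},R)$. So it suffices to show that $A:=A(R',R)$ is
noetherian.

Consider first $A(\bar R',\bar R)$. By Proposition~\ref{special} and
Section~\ref{Fpsec}, the functor $\bar F$ comes from a cocycle $J$ on a finite
subgroup scheme $K\subset\SL_n$. Twisting by $J$ is exact and monoidal, so it
carries the usual presentation of the polynomial algebra on $n\times n$
matrices to that of $A(\bar R',\bar R)$. Thus $A(\bar R',\bar R)$ is this
polynomial algebra, with its product twisted through the action of $K\times K$
by left and right translations. The twist does not affect multiplication by a
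$K\times K$-invariant polynomial. These invariants form a finitely generated
algebra, over which the polynomials are a finite module, since $K\times K$ is
finite. So $A(\bar R',\bar R)$ is noetherian.

We lift this property by a standard specialization argument (cf.\ \cite{ASZ}).
The homomorphism $k_0\to\Fb$ extends to a valuation ring $\mathfrak o$ of $k$
with residue field $\Fb$. Let $A_{\mathfrak o}\subset A$ be the $\mathfrak
o$-subalgebra generated by the entries of $x$. Its graded pieces are finitely
generated and torsion-free, hence free. Its reduction $\bar A$ is a quotient
of $A(\bar R',\bar R)$, hence noetherian.

Let $I$ be a graded left or right ideal of $A$. In each degree, $I\cap
A_{\mathfrak o}$ is a direct summand of $A_{\mathfrak o}$, because the
quotient is torsion-free. So it reduces to a graded one-sided ideal of $\bar
A$ with the same Hilbert function as $I$. Reduction therefore preserves strict
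inclusions, and $A$ satisfies the ascending chain condition on graded left and
right ideals. Being $\mathbf N$-graded, $A$ is noetherian. This proves
Theorem~\ref{noeththeo}.

\section{Twisting the torsor}
\label{twistsec}

From now on, $k$ has characteristic $p$ again. Let $\A$ be a $G$-torsor.

\begin{df}
\label{twistdef}
Let $S$ be a torus of algebra automorphisms of $\A$, acting rationally. Assume
that $S$ commutes with $G^0$, fixes $\A^{G^0}$ pointwise, and is normalized by
$G(k)$. Then $\pi_0$ acts on $X(S)$. Let $\theta:X(S)\times X(S)\to k^\times$
be an alternating $\pi_0$-invariant bicharacter. The \emph{multitwist}
$\A_\theta$ is the $G$-module $\A$, with the product
\[
x*y:=\theta(\chi,\chi')\,xy\qquad
\text{for $x,y$ of $S$-weights $\chi,\chi'$.}
\]
\end{df}

This is a twist of the kind studied in the Appendix of \cite{Oh2}, the
automorphism attached to the degree $\chi$ being $\theta(\chi,\cdot)\in S$.
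The same torus $S$ acts on $\A_\theta$, and $(\A_\theta)_{\theta^{-1}}=\A$.

\begin{lem}
\label{twisttorsor}
The multitwist $\A_\theta$ is a $G$-torsor.
\end{lem}

\begin{proof}
The product $*$ is respected by $G^0$ and by $G(k)$, hence by $G$. It remains
to check that its map $\can_\theta$ is bijective. For $\pi\in\pi_0$, let
$G_\pi$ be the corresponding component and $1_\pi$ its characteristic
function. As $\A^{G^0}$ is a $\pi_0$-torsor, the element
$e_\pi:=\can^{-1}(1\o1_\pi)$ lies in $\A^{G^0}\o\A^{G^0}$. The subspace
\[
\can^{-1}\bigl(\A\o\OO(G_\pi)\bigr)=\A\,e_\pi\,\A\subset\A\o\A
\]
is therefore stable under $S\times S$. On its part of weight $(\chi,\chi')$,
we have $\can_\theta=\theta(\chi,\pi\chi')\can$. These parts decompose
$\A\o\A$, so $\can_\theta$ is bijective.
\end{proof}

\begin{prop}
\label{untwist}
Assume that $T:=G_\red^0$ is a torus and that $\A$ is minimal. Then $\A$ is a
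multitwist of a $G$-torsor with finite support. If $\dim T\le1$, then $G$ is
finite.
\end{prop}

\begin{proof}
\emph{Step 1: a lattice of units.}
Choose $m$ such that $G^0/G_{(m)}$ is a torus, and let $\Lambda$ be its
character group. It embeds in $X(T)$ with finite index. The torsor
$\A^{G_{(m)}}$ is graded by $\Lambda$, say
$\A^{G_{(m)}}=\bigoplus_\lambda\A_\lambda$, with $\A_0=\A^{G^0}$. The
surjectivity of its map $\can$ gives $\A_{-\lambda}\A_\lambda=\A_0$ for all
$\lambda$. So $\lambda\mapsto\A_\lambda$ is a homomorphism from $\Lambda$ to
the group of classes of invertible $\A_0$-bimodules.

The algebra $\A_0$ is finite-dimensional. It is semisimple, because its
radical is a $\pi_0$-stable ideal. Hence the group of bimodule classes is
finite, and $\A_\lambda\simeq\A_0$ for all $\lambda$ in a subgroup of finite
index. For these $\lambda$, the space $\A_\lambda$ contains a unit commuting
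with $\A_0$. Let $\U$ be the group of all units which lie in some $\A_\lambda$
and commute with $\A_0$. It is stable under $G(k)$. It is a central extension
of a subgroup of finite index in $\Lambda$ by $Z^\times$, where $Z$ is the
center of $\A_0$.

\emph{Step 2: the torus.}
For $x\in\U$, let $\sigma_x$ be conjugation by $x$. It commutes with $G^0$,
since $x$ is semi-invariant. For a finite-dimensional subcoalgebra
$C\subset\OO(G^0)$, the sum of all $G^0$-submodules of $\A$ with matrix
coefficients in $C$ is thus stable under $\sigma_x$. This sum is
finite-dimensional, because $\A$ is a finite sum of copies of $\OO(G^0)$ as a
$G^0$-module, and it generates $\A$ when $C$ is large. Hence the Zariski
closure $N$ of $\sigma(\U)$ is a linear algebraic group acting rationally on
$\A$. It commutes with $G^0$, fixes $\A_0$, and is normalized by $G(k)$.

Since $\U$ is nilpotent, so is $N$. Thus $N^0$ is the product of a unipotent
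group and of its unique maximal torus $S$. In characteristic $p$, it follows
that $N/S$ has finite exponent. So $\U':=\sigma^{-1}(S)$ contains the
divisible group $Z^\times$ and has finite index in $\U$. Consequently
$\sigma(\U')$ is dense in $S$. The torus $S$ satisfies the assumptions of
Definition~\ref{twistdef}.

\emph{Step 3: the bicharacter.}
For $x,y\in\U'$, the commutator $c(x,y):=xyx^{-1}y^{-1}$ acts trivially on
$\A$ by conjugation, as $S$ is commutative. By Lemma~\ref{center}, it is a
scalar. By density, each $y\in\U'$ is then an eigenvector of $S$. If $\deg
y\in X(S)$ is its weight, we have $c(x,y)=(\deg y)(\sigma_x)$. Thus $c(x,y)$
depends on $y$ only through $\deg y$, and by antisymmetry on $x$ only through
$\deg x$. So $c$ is an alternating $\pi_0$-invariant bicharacter on the
subgroup $D:=\deg\U'$ of $X(S)$.

Write $k^\times=\mu\times\Xi$, where $\mu$ is the group of roots of unity and
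$\Xi$ is a $\Q$-vector space, and accordingly $c=c_\mu c_\Xi$. Extend $c_\Xi$
to $D\o\Q$, and pull it back along a $\pi_0$-equivariant projection
$X(S)\o\Q\to D\o\Q$. Let $\theta$ be the unique $\Xi$-valued square root of
the result. In the torsor $\A':=\A_{\theta^{-1}}$, the elements of $\U'$ are
still units, and they satisfy
\[
x*y=c_\mu(x,y)\,y*x.
\]

\emph{Step 4: the support of $\A'$.}
The bicharacter $c_\mu$ has finite order. So we can choose $x_1,\dots,x_r\in
\U'$ which commute in $\A'$, and whose $T$-weights form a basis of a subgroup
of finite index in $X(T)$. They generate, with their inverses, a Laurent
polynomial algebra $L\subset\A'$. The $T$-weight spaces of $\A'\simeq\OO(G)$
are finite-dimensional, since $G/T$ is finite. Hence $\A'$ is a free right
$L$-module of finite rank, and any character of $L$ induces a nonzero
finite-dimensional $\A'$-module.

By Proposition~\ref{fdmod}(a), the support $K$ of $\A'$ has finitely many
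simple modules. For large $m$, the identity component of $K/K_{(m)}$ is a
torus, because $K\subset G$. This torus must then be trivial, so $K$ is
finite. As $\A=\A'_\theta$, the first assertion follows.

If $\dim T\le1$, then $D$ is cyclic, so $c$ and $\theta$ are trivial. Then
$\A=\A'$, and $G=K$ by minimality.
\end{proof}

\begin{rem}
Multitwists are needed as soon as $k\ne\Fb$. If $q\in k^\times$ is not a root
of unity, the quantum torus with relation $xy=qyx$ is a minimal torsor over
$\mathbf G_m^2$.
\end{rem}

\section{Proof of Theorem~\ref{maintheo}}
\label{proofAsec}

Parts (a) and (b) have been proved. By Proposition~\ref{untwist}, parts (c)
and (d) reduce to the following statement: \emph{if $G$ has a minimal torsor,
then $G_\red^0$ is a torus.}

By minimality, $\Rep G$ is a full subcategory of the $H$-modules, closed under
subquotients. Hence simple $G$-modules $L$ remain simple and distinct over
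$H$, and $H^1(G,L)$ embeds in $\Ext^1_H(k,L)$. By Theorem~\ref{noeththeo} and
Proposition~\ref{extprop} of the Appendix, $G$ has the following property:
\begin{equation}
\label{finH1}
\bigoplus_{L\text{ simple},\ \dim L\le d}H^1(G,L)
\quad\text{is finite-dimensional for every }d.
\end{equation}

Property \eqref{finH1} passes to $G/G_{(m)}$, because inflation is injective
on $H^1$. So we may assume that $G$ is smooth. It also passes to $G^0$.
Indeed, for a simple $G^0$-module $L$, we have $H^1(G^0,L)=H^1(G,\Ind
L)$, which is finite-dimensional. If it is nonzero, then $\Ind L$ has a
composition factor $L'$ with $H^1(G,L')\ne0$ and $\dim L'\le|\pi_0|\dim L$.
Each $L'$ occurs in this way for only finitely many $L$. So we may also assume
that $G$ is connected.

Suppose that $G$ is not a torus. By Nagata's theorem \cite[IV, \S3]{DG}, it is
not linearly reductive, so $H^1(G,L)\ne0$ for some simple module $L$.

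\emph{Case 1: $L$ is trivial.} There is a nonzero homomorphism $f:G\to\mathbf
G_a$. As $G$ is smooth and connected, the homomorphisms $f^{p^j}$ are linearly
independent. So $H^1(G,k)$ is infinite-dimensional.

\emph{Case 2: $L$ is nontrivial.} The image of $G$ in $\GL(L)$ is not
unipotent, so a maximal torus has a nonzero weight on $L$. The Frobenius
twists $L^{(j)}$ multiply the weights by $p^j$, hence are pairwise
nonisomorphic. As representations of $G(k)$, a module and its Frobenius twists
differ only by automorphisms of the field $k$. So the $L^{(j)}$ are simple,
and a nonsplit extension of $k$ by $L$ has nonsplit twists. Thus
$H^1(G,L^{(j)})\ne0$ for all $j$, while $\dim L^{(j)}=\dim L$.

Both cases contradict \eqref{finH1}. This completes the proof of
Theorem~\ref{maintheo}.

\section*{Appendix: Extensions of a character over a noetherian algebra}
\renewcommand{\thesection}{A}
\setcounter{df}{0}

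The next statement is a special case of Stafford's results on links between
prime ideals \cite{St}. We give a direct proof.

\begin{prop}
\label{extprop}
Let $H$ be a left and right noetherian $k$-algebra, and regard $k$ as an
$H$-module through a character $\varepsilon$. Let $d\ge1$. Then
$\Ext^1_H(k,L)$ is finite-dimensional for every simple module $L$ with $\dim
L\le d$, and it vanishes for all but finitely many of them.
\end{prop}

\begin{proof}
We use left modules, the other case being symmetric. Put
$\m=\ker\varepsilon$. The space $\Ext^1_H(k,L)$ is a quotient of
$\Hom_H(\m,L)$, which is finite-dimensional since $\m$ is finitely generated.

Suppose there is an infinite family of nonsplit extensions
\[
0\to L_j\to Y_j\to k\to0,
\]
with the $L_j$ simple, pairwise nonisomorphic, different from $k$, and of
dimension at most $d$. Let $I$ be the intersection of the annihilators of the
$L_j$. By the ascending chain condition, we may assume that $I$ does not
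increase when we pass to an infinite subfamily. Then $I$ is prime: if
$I_1I_2\subset I$, then one of $I_1,I_2$ kills infinitely many $L_j$. The
algebra $H/I$ is infinite-dimensional and satisfies the polynomial identities
of $d\times d$ matrices.

The bimodule $M:=(I\cap\m)/I\m$ is finitely generated on the right and killed
there by $\m$, so it is finite-dimensional. For $y\in Y_j$, the map $x\mapsto
xy$ is a well-defined map of left modules $M\to L_j$. It vanishes unless $L_j$
is a composition factor of $M$. So, after discarding finitely many $j$, every
$Y_j$ is killed by $I\cap\m$.

If $I\not\subset\m$, then $H/(I\cap\m)=H/I\times k$ and the $Y_j$ split. Hence
$I\subset\m$, and the $Y_j$ are $H/I$-modules. A central element $z$ of $H/I$
has a single eigenvalue on the indecomposable module $Y_j$, namely
$\varepsilon(z)$. So $z-\varepsilon(z)$ kills all the $L_j$, and is zero. Thus
$H/I$ has center $k$. But a prime algebra satisfying a polynomial identity,
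whose center is a field, is finite-dimensional over that field by the theorem
of Posner and Rowen \cite{Ro}. This is a contradiction.
\end{proof}

\end{document}
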